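\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\newtheorem{example}[defi]{Example}

\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Blocks of profinite groups whose defect groups have\\ only cyclic finite normal subgroups}
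\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a block of a profinite group, and suppose that every finite normal subgroup of its defect group $D$ is cyclic. We prove that $B$ is a matrix algebra over a completed crossed product of a Brauer tree algebra, and that it is derived equivalent to a twisted completed group algebra of a group with Sylow subgroup $D$ whose finite normal subgroups are metacyclic. The equivalence is a Morita equivalence if $D$ is torsion-free or if $p=2$. The group $D$ need not be abelian or finitely generated.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$ and $\OO$ its ring of Witt vectors. Over either ring, the completed group algebra of a profinite group $G$ is a product of indecomposable algebras, its blocks. Each block has a defect group $D$, which is a pro-$p$ subgroup of $G$, and one would like to describe the blocks having a given defect group. For finite groups the model answer is the case of cyclic $D$: the block is a Brauer tree algebra, and it is derived equivalent to the group algebra of a semidirect product $D\rtimes E$, whose tree is a star \cite{Ri1,Ro}. Our general reference for the finite theory is \cite{Lin}.

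We know of three classifications for infinite $D$. Franquiz Flores and MacQuarrie \cite{FM2} extended the Brauer tree description to profinite groups, and found that the tree is a star when $D=\ZZ_p$. With Eisele \cite{EFM} they showed that the infinite dihedral pro-$2$ group affords a single Morita equivalence class. Recently Eisele and MacQuarrie \cite{EM} proved that a block with defect group $\ZZ_p^n$ is Morita equivalent to a twisted algebra $\OO_\alpha\db{\ZZ_p^n\rtimes E}$, and suggested that other classes of torsion-free groups might be accessible. Their proof begins with a reduction to virtually pro-$p$ groups, for which $D$ is assumed finitely generated.

We prove a theorem containing all three. Its only hypothesis is that \emph{every finite normal subgroup of $D$ is cyclic}, so it applies in particular to every torsion-free defect group. Theorem \ref{teo:main} shows that such a block $B$ is a matrix algebra over a completed crossed product of a Brauer tree algebra, and that $B$ is derived equivalent to an algebra $\OO_\alpha\db{L}$. Here $L$ has Sylow subgroup $D$, and has a finite normal subgroup $R\rtimes E$, with $R$ a cyclic $p$-group and $E\leq\Aut(R)$ a $p'$-group, modulo which it has no non-trivial finite or pro-$p'$ normal subgroup. Every such algebra is itself a block with defect group $D$. If $D$ has no non-trivial finite normal subgroup, or if $p=2$, then the equivalence is a Morita equivalence. If $D$ is nilpotent, then it is normal in $L$ (Corollary \ref{cor:nilp}). Thus the theorem of \cite{EM} holds for all torsion-free nilpotent pro-$p$ groups, of any rank. For the abelian groups $C_{p^m}\times\ZZ_p^I$ we obtain a derived equivalence of the shape predicted by Brou\'e's conjecture.

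The proof has two independent parts. In Section \ref{sec:red} we show that, modulo a pro-$p'$ subgroup, the block idempotent is supported on a finite normal subgroup. The pro-$p'$ subgroup is removed as in \cite{EM}, and the importance of the largest finite normal subgroup is familiar from Iwasawa algebras \cite{AB}. Unlike \cite{EM}, we use the classification of finite simple groups, through the solubility of their outer automorphism groups.

In Section \ref{sec:tree} we show that the derived equivalence between a tree and a star can be made compatible with an arbitrary finite overgroup (Theorem \ref{teo:finite}). For nilpotent blocks this is the theorem of K\"ulshammer and Puig \cite{KP}, and for overgroups of index prime to $p$ there are the lifting methods of Marcus \cite{Ma1}. When the quotient is a $p$-group, related results on characters and on hyperfocal subalgebras are in \cite{HW,HZZ}. In general one meets an obstruction class. We compute it using determinants and the integral logarithm of Oliver and Taylor (see \cite{Ol}), and we remove it using the braid group action on the derived category of the star \cite{RZ,SZ,ST}.

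\section{Preliminaries}

We write $K$ for the field of fractions of $\OO$ and regard $k^\times$ as a subgroup of $\OO^\times$. Subgroups of profinite groups are closed, Sylow subgroups are taken at the prime $p$, and a \emph{$p'$-element} is one generating a pro-$p'$ group. Two pseudocompact algebras are Morita (respectively derived) equivalent if their categories (respectively bounded derived categories) of pseudocompact modules are equivalent. In a twisted completed group algebra $\OO_\alpha\db{L}$, the $2$-cocycle $\alpha$ has values in $k^\times$ and is inflated from a finite quotient of $L$. We often use Dietzmann's lemma, in the form that a finite subgroup with open normalizer has finite normal closure.

\subsection{Blocks and defect groups}

The blocks of $\OO\db{G}$ and of $k\db{G}$ correspond under reduction modulo $p$ and have the same defect groups \cite[\S2]{EM}. A defect group of $B=\OO\db{G}b$ is a subgroup $D$ minimal such that the reduction $\bar b$ lies in $\Tr_{DN}^G(k\db{G}^{DN})$ for all open normal subgroups $N$.

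\begin{lem}[{\cite[Proposition 4.7 and Corollary 5.10]{FM1}}]\label{lem:FM}
There are a simple $B$-module $S$ and a cofinal set $\mathcal N$ of open normal subgroups acting trivially on $S$ such that, for $N\in\mathcal N$, the block of $G/N$ containing $S$ has defect group $DN/N$.
\end{lem}

Let $F$ be a normal subgroup of a finite group $H$, and $b$ a primitive idempotent of $(\OO F)^H$. An \emph{$H$-defect group} of $b$ is a $p$-subgroup $P$ of $H$ with $\bar b\in\Tr_P^H((kF)^P)$ and $\Br_P(b)\neq0$. Equivalently, $P$ is maximal with $\Br_P(b)\ne 0$. The idempotent $b$ is the sum of an $H$-orbit of block idempotents of $\OO F$, and one of these, say $b_0$, is $P$-stable with $\Br_P(b_0)\neq0$. If $H_0$ is the stabilizer of $b_0$, then $P$ is an $H_0$-defect group of $b_0$, and $P\cap F$ is a defect group of the block $\OO Fb_0$ \cite[Proposition 5.3]{KP}.

\subsection{Crossed products}

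Let $\Gamma$ be a finite group. By a \emph{crossed product} we mean a graded $\OO$-algebra $A=\bigoplus_{g\in\Gamma}A_g$, free of finite rank, with a unit in each $A_g$ and with $A_1$ symmetric. Given two of them, put $\Delta(A,A')=\bigoplus_gA_g\otimes (A'_{g^{-1}})^{\op}$. A module for this algebra is the same thing as the identity component of a graded $A$-$A'$-bimodule.

\begin{defi}
A \emph{graded derived equivalence} between $A$ and $A'$ is a bounded complex $X$ of $\Delta(A,A')$-modules, with terms finitely generated and projective over $A_1$ and over $A'_1$, which is a two-sided tilting complex of $A_1$-$A_1'$-bimodules. It is a \emph{graded Morita equivalence} if $X$ is concentrated in degree $0$.
\end{defi}

Such equivalences are composed by tensoring and inverted by dualizing. A graded Morita equivalence induces one for the grading by any quotient of $\Gamma$.

\begin{prop}[{Marcus \cite[\S2]{Ma2}}]\label{prop:marcus}
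Let $T$ be a tilting complex for $A_1$ which is \emph{invariant}, in the sense that $A_g\otimes_{A_1}T\cong T$ for all $g$. Then $A'=\End_{D(A)}(A\otimes_{A_1}T)^{\op}$ is a crossed product with $A'_1=\End_{D(A_1)}(T)^{\op}$. There is a graded derived equivalence $X$ between $A$ and $A'$ with $X\cong T$ in $D(A_1)$, compatibly with the right actions of $A_1'$.
\end{prop}

The complex $X$ comes from Keller's construction of a bimodule complex \cite{Ke}, which respects the grading, on truncating a projective resolution. The algebra $A_1'$ is $\OO$-free and symmetric by \cite{Zi}.

\begin{teo}[{K\"ulshammer--Puig \cite{KP}; see \cite[Theorem 1.1]{CMT}}]\label{teo:KP}
Let $F\trianglelefteq H$ be finite groups and $b$ an $H$-stable nilpotent block of $\OO F$ with $H$-defect group $P$. There are a finite group $J$ with Sylow subgroup $P$, a surjection $J\to H/F$ with kernel $P\cap F$ extending the natural map on $P$, and a cocycle $\alpha$, such that $\OO Hb$ and $\OO_\alpha J$ are $H/F$-graded Morita equivalent.
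\end{teo}

Given a surjection $\pi:\Pi\to\Gamma$ from a profinite group, we form the pseudocompact algebra
\[\pi^*A=\bigoplus_{g\in\Gamma}A_g\otimes_\OO\OO\db{\pi^{-1}(g)}\ \subseteq\ A\otimes_\OO\OO\db{\Pi},\]
which we call a \emph{completed crossed product} of $A_1$ with $\Pi$. For a surjection $H\to\Gamma$ of finite groups, $\pi^*(\OO H)$ is the completed group algebra of the fibre product $H\times_\Gamma\Pi$.

\begin{lem}\label{lem:pullback}
A graded derived (respectively Morita) equivalence $X$ between $A$ and $A'$ induces a derived (respectively Morita) equivalence between $\pi^*A$ and $\pi^*A'$.
\end{lem}

\begin{proof}
For a pseudocompact $\pi^*A'$-module $V$, make $X\otimes_{A'_1}V$ a complex of $\pi^*A$-modules by
\[(a\otimes\mu)(x\otimes v)=axu^{-1}\otimes(u\otimes\mu)v\qquad(a\in A_g,\ \mu\in\OO\db{\pi^{-1}(g)}),\]
where $u$ is any unit in $A'_g$. The inverse complex $X^\vee=\Hom_{A_1}(X,A_1)$ gives a functor in the other direction in the same way. As the terms of $X$ and $X^\vee$ are finitely generated and projective on each side, both functors are exact and preserve pseudocompactness. The natural maps $A'_1\to X^\vee\otimes_{A_1}X$ and $X\otimes_{A_1'}X^\vee\to A_1$ are linear over $\Delta(A',A')$ and $\Delta(A,A)$, so they give natural transformations between the two composites and the identity functors. They are quasi-isomorphisms between bounded complexes of projective right modules, and hence remain quasi-isomorphisms after tensoring.
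\end{proof}

\section{Blocks and finite normal subgroups}\label{sec:red}

\begin{defi}
A profinite group is \emph{reduced} if it has no non-trivial normal subgroup that is finite or pro-$p'$.
\end{defi}

An open normal subgroup of a reduced group is reduced, by Dietzmann's lemma and because $O_{p'}$ is characteristic. Suppose that $G$ has a reduced open normal subgroup $N$. Every finite normal subgroup of $G$ meets $N$ trivially, so there is a largest one, which we denote by $F$.

\begin{lem}\label{lem:cent}
Let $N$ be a reduced open normal subgroup of $G$ and $Q$ a Sylow subgroup of $N$. Then every $p'$-element of $C_G(Q)$ lies in $F$.
\end{lem}

\begin{proof}
Let $X$ be the closed normal closure of $C_G(Q)$ in $G$ and put $Y=X\cap N$. We first show that $Y$ is pro-$p$. For $M\leq N$ open and normal in $G$, define $M^+/M=O_{p'}(N/M)$. The intersection of the $M^+$ is pro-$p'$, hence trivial. We may therefore work with the cofinal set of those $M$ for which $O_{p'}(N/M)=1$. Write $Y_M=YM/M$, so that $O_{p'}(Y_M)=1$.

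The image of $Q$ contains $O_p(Y_M)$ and a Sylow subgroup of each component of $Y_M$. A component is perfect of order divisible by $p$, so its Sylow subgroups are not central in it. Hence $C_G(Q)$ centralizes $O_p(Y_M)$ and normalizes each component. The elements with these two properties form a closed normal subgroup of $G$, so $X$ has them too. The generalized Fitting subgroup $F^*(Y_M)$ contains its centralizer in $Y_M$, and it follows that $Y_M/F^*(Y_M)$ embeds in the product of the outer automorphism groups of the components. This product is soluble by the Schreier conjecture, which is a consequence of the classification. So the product of the components of $Y_M$ is the last term of its derived series.

Suppose some $Y_M$ has a component. For $M'\leq M$, the previous paragraph shows that the product of the components of $Y_{M'}$ maps onto that of $Y_M$. Thus each component of $Y_M$ is the image of exactly one component of $Y_{M'}$, with the same simple quotient. Let $E_{M'}$ be the product of these components of $Y_{M'}$. The $E_{M'}$ are normal in $G/M'$ and form a surjective inverse system, and their orders are bounded because Schur multipliers are finite. Their limit is a non-trivial finite normal subgroup of $N$, a contradiction. Thus $F^*(Y_M)=O_p(Y_M)$, which is central in $Y_M$ and therefore equal to it.

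Now $Y\leq Q$, so the normal subgroup $C_G(Y)$ contains $C_G(Q)$ and hence $X$. So $Y$ is open and central in $X$, and $[X,X]$ is finite by Schur's theorem. The abelian group $X/[X,X]$ is virtually pro-$p$, so its Hall $p'$-subgroup is finite. The preimage of this subgroup is finite, is normal in $G$, and contains all $p'$-elements of $X$.
\end{proof}

\begin{prop}\label{prop:idem}
If $G$ has a reduced open normal subgroup, then the block idempotents of $\OO\db{G}$ are the primitive idempotents of $(\OO F)^G$.
\end{prop}

\begin{proof}
Let $b$ be a primitive idempotent of $(\OO F)^G$. It suffices to show that any two simple $k\db{G}\bar b$-modules $S,S'$ lie in the same block. Choose a reduced open normal subgroup $N$ acting trivially on both, with Sylow subgroup $Q$. The preimages in $G$ of the groups $C_{G/M}(QM/M)$ intersect in $C_G(Q)$. By compactness there is an open normal $M\leq N$ such that the image of $C_{G/M}(QM/M)$ in $G/N$ is $C_G(Q)N/N$.

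Let $\mathcal C$ be a conjugacy class of $p'$-elements of $G/M$. The elements of a $Q$-orbit in $\mathcal C$ all have the same image in $G/N$, so only the fixed points of $Q$ contribute to the image of the class sum in $k[G/N]$. The images of these fixed points are images of $p'$-elements of $C_G(Q)$, so they lie in $FN/N\cong F$ by Lemma \ref{lem:cent}. The class sum therefore acts on $S\oplus S'$ as an element of $(kF)^G$. Since $(kF)^G\bar b$ is local, it acts on $S$ and $S'$ by the same scalar. By Osima's theorem the block idempotents of $k[G/M]$ are linear combinations of such class sums. Hence $S$ and $S'$ lie in one block of $G/M$, and so in one block of $G$.
\end{proof}

\begin{teo}\label{teo:red}
Let $B$ be a block of $\OO\db{G}$ whose defect group $D$ has a largest finite normal subgroup. After factoring out a normal pro-$p'$ subgroup of $G$, which changes neither $B$ nor $D$, there is a reduced open normal subgroup $N$ such that, with $F$ as above and $H=G/N$:
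\begin{enumerate}
\item $D\cap N$ is a Sylow subgroup of $N$;
\item the block idempotent $b$ of $B$ is a primitive idempotent of $(\OO F)^H$ with $H$-defect group $\bar D=DN/N$;
\item $\bar D\cap F=D\cap F$.
\end{enumerate}
Here $F$ is identified with its image in $H$.
\end{teo}

\begin{proof}
Take $S$ and $\mathcal N$ as in Lemma \ref{lem:FM}, and choose $N\in\mathcal N$ meeting the largest finite normal subgroup of $D$ trivially. For $M\leq N$ in $\mathcal N$, the block of $G/M$ containing $S$ covers the principal block of $N/M$, so its defect group $DM/M$ meets $N/M$ in a Sylow subgroup. This gives Part 1. By Dietzmann's lemma, $D\cap N$ has no non-trivial finite normal subgroup.

The idempotent of $\OO\db{O_{p'}(N)}$ belonging to the trivial module is central in $\OO\db{G}$. It acts as the identity on $S$, and hence on $B$. So $B$ is a block of $G/O_{p'}(N)$, and $D$ embeds in this quotient. Pass to the quotient, which does not alter $H$. A finite normal subgroup of $N$ meets the Sylow subgroup $D\cap N$ trivially, so it is a $p'$-group. Thus $N$ is now reduced, and $b$ is primitive in $(\OO F)^H$ by Proposition \ref{prop:idem}.

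By the definition of $D$, the image of $\bar b$ in $kH$ lies in $\Tr_{\bar D}^H((kH)^{\bar D})$. Applying the $H$-equivariant projection $kH\to kF$ gives $\bar b\in\Tr_{\bar D}^H((kF)^{\bar D})$. Also $\Br_{\bar D}(b)\neq0$, because $kH\bar b$ has a block with defect group $\bar D$. This proves Part 2. Finally, $\bar D\cap F$ is identified with $DN\cap F$. This is a normal $p$-subgroup of $DN$, and so lies in its Sylow subgroup $D$.
\end{proof}

\section{Crossed products of Brauer tree algebras}\label{sec:tree}

All groups $J,H,F,\Gamma$ in this section are finite. Until Theorem \ref{teo:finite} we fix a group $J$ with a normal subgroup $R\rtimes E$, where $R$ is a cyclic $p$-group of order $n$ and $E$ is a $p'$-group of order $e>1$ acting faithfully. Thus $p$ is odd, $E$ is cyclic and $e$ divides $p-1$. Put
\[\Gamma=J/(R\rtimes E),\qquad \tL=\OO_\alpha J,\qquad\Lambda=\OO[R\rtimes E].\]
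We have $J=R\rtimes N_J(E)$, and $E$ is central in $N_J(E)$ because $\Aut(R)$ is abelian. Let $P$ be a Sylow subgroup of $N_J(E)$, which we identify with a Sylow subgroup of $\Gamma$. Since $E$ is cyclic, we may take $\alpha$ to be trivial on $R\rtimes(E\times P)$. Then $\tL$ is a $\Gamma$-graded crossed product with identity component $\Lambda$. Cohomology classes are written additively.

\subsection{The star}

Let $\lambda:E\to\ZZ_p^\times$ be the character through which $E$ acts on $R$. For $j\in\ZZ$ let $\varepsilon_j\in\OO E$ be the idempotent of $\lambda^j$, and write $\lambda^j$ also for the corresponding $\Lambda$-lattice of rank one. The indecomposable projective modules are the $V_j=\Lambda\varepsilon_j$. They are free of rank one over $\OO R$ and depend only on $j$ modulo $e$. The quiver of $k\otimes\Lambda$ is an oriented cycle, so each automorphism of $\Lambda$ permutes the $V_j$ and the $\lambda^j$ by a rotation $j\mapsto j+m$. Define the positive divisor $d$ of $e$ by requiring that the rotations induced by $\Gamma$ are the multiples of $d$.

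Let $\aug:\OO R\to\OO$ be the augmentation, with kernel $\mathfrak a$, and let $\hR=\sum_{r\in R}r$. Put $U=1+n\OO$, and define a homomorphism
\[\iota:U\to(\OO R)^\times,\qquad 1+nc\mapsto1+c\hR.\]
The centre of $\Lambda$ is the local ring $Z=(\OO R)^E+\sum_j\OO\hR\varepsilon_j$. For $z\in Z$ define $z^{(j)}\in(\OO R)^E$ by $z\varepsilon_j=z^{(j)}\varepsilon_j$, and put $z_j=\aug(z^{(j)})$. The tuples $(z^{(j)})$ which occur are exactly those whose entries are congruent modulo $\OO\hR$. Hence for $z\in Z^\times$ we have
\begin{equation}\label{eq:z}
z_j/z_l\in U,\qquad z^{(j)}=z^{(l)}\,\iota(z_j/z_l),
\end{equation}
and there is an isomorphism of $P$-modules
\begin{equation}\label{eq:Z}
Z^\times\cong((\OO R)^E)^\times\times U^{e-1},\qquad z\mapsto(z^{(0)},z_1/z_0,\dots,z_{e-1}/z_0).
\end{equation}

Since $\mathfrak a/\mathfrak a^2\cong\OO\otimes_\ZZ R$, averaging over $E$ gives a generator $t$ of $\mathfrak a$ on which $E$ acts by $\lambda$. Then $\OO R=\OO[t]$ and $t\varepsilon_j=\varepsilon_{j+1}t$. Let $\tau:P\to(\ZZ/n)^\times$ be the action on $R$, and let $q=|\tau(P)|$, a divisor of $n/p$. For $x\in P$ we may write ${}^xt=\mu_xt$ with $\mu_x\in((\OO R)^E)^\times$, and then $\aug(\mu_x)\equiv\tau(x)$ modulo $n$. The coboundary $\partial\mu(x,x')=\mu_x\,{}^x\mu_{x'}\,\mu_{xx'}^{-1}$ satisfies $(\partial\mu-1)t=0$, so it has values in $1+\OO\hR=\iota(U)$. Define
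\[\gamma=[\aug(\partial\mu)]\in H^2(P,U).\]
By construction, $\iota_*\gamma=0$ in $H^2(P,(\OO R)^\times)$.

\begin{lem}\label{lem:log}
The class $\gamma$ has order $q$. If $w\in Z^2(P,U)$ and $w^s\iota(w)$ is a coboundary in $(\OO R)^\times$ for some integer $s$, then $[w]\in\langle\gamma\rangle$.
\end{lem}

\begin{proof}
The isomorphism $\frac1n\log:U\to\OO$ identifies $H^2(P,U)$ with $H^2(P,\OO)=\Hom(P,K/\OO)$. It takes $\gamma$ to $\frac1n\log\tau$, which generates the group $\Hom(P/P_0,\QQ_p/\ZZ_p)$ of order $q$, where $P_0=\ker\tau$.

Let $\phi$ be the Frobenius automorphism of $\OO$, and extend it to a ring endomorphism $\Phi$ of $\OO R$ by $r\mapsto r^p$. For a unit $u$ we have $u^p/\Phi(u)\in1+p\OO R$, and $\ell(u)=\frac1p\log(u^p/\Phi(u))$ defines a $P$-equivariant homomorphism $(\OO R)^\times\to\OO R$. Write $w=\exp(nc)$ with $c\in Z^2(P,\OO)$, so that $\iota(w)=\exp(c\hR)$. Then
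\[\ell(w^s\iota(w))=s\Big(nc-\frac np\phi(c)\Big)+c\hR-\phi(c)\sum_{r\in R^p}r\]
is a coboundary. Taking the coefficient of a generator of $R$ is $P_0$-equivariant, so $[c]$ vanishes on $P_0$. As a homomorphism, $[c]$ therefore factors through $P/P_0$, and it is killed by $n/p$. Taking the coefficient of $1$ is $P$-equivariant, and now gives $[c]=\phi[c]$. The fixed points of $\phi$ on $K/\OO$ are $\QQ_p/\ZZ_p$, so $[c]\in\Hom(P/P_0,\QQ_p/\ZZ_p)$.
\end{proof}

For $j<l<j+e$, right multiplication by $t^{l-j}$ generates $\Hom(V_l,V_j)$ as a module over the local ring $\End(V_j)$. Put
\[W_{j,l}=\big(V_l\xrightarrow{\ t^{l-j}\ }V_j\big),\]
in degrees $-1$ and $0$. Any other generator gives an isomorphic complex. The homology of $K\otimes W_{j,l}$ is $K\otimes\lambda^l$ in degree $-1$ and $K\otimes\lambda^j$ in degree $0$.

\begin{lem}\label{lem:twist}
Suppose that $d\geq2$. Let $I=i+d\ZZ$, and let $s_i$ be the permutation of $\ZZ$ interchanging $j$ and $j+1$ for all $j\in I$. There is an autoequivalence $\sigma$ of $D^b(\Lambda)$, given by a two-sided tilting complex, such that:
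\begin{enumerate}
\item $\sigma(W_{j,j+1})\cong W_{j,j+1}[1]$ for $j\in I$, and $\sigma(W_{j,l})\cong W_{s_i(j),s_i(l)}$ for $j,l\notin I$;
\item $\sigma$ takes each $K\otimes\lambda^j$ to an even shift of $K\otimes\lambda^{s_i(j)}$;
\item $\sigma(\Lambda)$ is invariant under every automorphism of $\Lambda$ whose rotation is a multiple of $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $W_j=W_{j,j+1}$. Its homology is $\lambda^{j+1}$ in degree $-1$ and $\lambda^j$ in degree $0$. So $\RHom(V_m,W_j)$ is $\OO$ if $m\equiv j$, is $\OO[1]$ if $m\equiv j+1$, and is zero otherwise, the congruences being modulo $e$. As $\Lambda$ is symmetric, $\RHom(W_j,V_m)$ is its dual. It follows that $\RHom(W_j,W_j)$ is free of rank $2$ in degree $0$, so the indecomposable complex $k\otimes W_j$ is $0$-spherical. The spherical twist
\[\sigma_j(V)=\cone\big(W_j\otimes_\OO\RHom(W_j,V)\to V\big)\]
is given by a bounded complex of bimodules projective on each side. It is an equivalence over $k$ (see \cite[\S2]{ST}, and \cite[\S4]{RZ}, \cite{SZ} for Brauer tree algebras), and hence over $\OO$ by Nakayama's lemma.

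The formula gives $\sigma_j(W_j)\cong W_j[1]$ and $\sigma_j(V_{j+1})\cong\cone(W_j[-1]\to V_{j+1})\cong V_j$. It also gives $\sigma_j(K\otimes\lambda^{j+1})\cong K\otimes\lambda^j$ and $\sigma_j(K\otimes\lambda^j)\cong K\otimes\lambda^{j+1}[2]$. For $m\not\equiv j,j+1$, the twist fixes $K\otimes\lambda^m$, and it fixes all complexes built from such $V_m$.

Let $\sigma$ be the composite of the $\sigma_j$ for $j\in I$ taken modulo $e$. The pairs $\{j,j+1\}$ are disjoint, so Part 2 and the first half of Part 1 hold, and $\sigma(V_j)\cong V_{s_i(j)}$ for $j\notin I$. An equivalence preserves generators of $\Hom$ modules, and $s_i$ is increasing outside $I$ and commutes with adding $e$. This gives the second half of Part 1. Finally, with indices taken modulo $e$,
\[\sigma(\Lambda)\cong\bigoplus_{j\notin I+1}V_j\ \oplus\ \bigoplus_{j\in I}\sigma_j(V_j),\]
and an automorphism as in Part 3 permutes these summands.
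\end{proof}

\subsection{The obstruction class}

Let $A$ be a $\Gamma$-graded crossed product, and suppose that some $\Delta(A,\tL)$-module $M$ induces a stable equivalence of Morita type between $A_1$ and $\Lambda$. A \emph{star form} of $A$ is a crossed product $C$ which is graded derived equivalent to $A$ and satisfies $k\otimes C_1\cong k\otimes\Lambda$.

\begin{lem}\label{lem:Y}
Let $C$ be a star form of $A$. There are an identification $C_1=\Lambda$ and a $\Delta(C,\tL)$-module $Y$ such that $Y=\Lambda\oplus Y'$ as a $\Lambda$-$\Lambda$-bimodule, with $Y'$ finitely generated and projective.
\end{lem}

\begin{proof}
Let $X$ be a graded derived equivalence between $C$ and $A$. Resolve $X\otimes_{A_1}M$ by finitely generated projective $\Delta(C,\tL)$-modules, and let $Y$ be a sufficiently high syzygy. The terms of the resolution are projective $C_1$-$\Lambda$-bimodules, so $Y$ induces a stable equivalence of Morita type between $C_1$ and $\Lambda$, as in \cite[\S5]{Ri3}.

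The modules on the boundary of the stable Auslander--Reiten quiver of the Nakayama algebra $k\otimes\Lambda$ are the simple modules and their Heller translates. They form two $\Omega^2$-orbits, interchanged by $\Omega$. After replacing $Y$ by the next syzygy if necessary, the stable equivalence therefore takes simple modules to simple modules. By Linckelmann's theorem \cite[\S4.14]{Lin}, $Y$ is then the sum of a projective bimodule and a bimodule inducing a Morita equivalence. Both algebras are basic, so this Morita equivalence comes from an isomorphism.
\end{proof}

Keep this identification. Choose units $u_g\in\tL_g$, with $u_x=x$ for $x\in P$, and units $v_g\in C_g$. Let $y_g$ be the bijection $y\mapsto v_gyu_g^{-1}$ of $Y$, and $\psi_g:\Lambda\to\Lambda$ its component on the first summand. Since $\Lambda$ is the only non-projective indecomposable summand of $Y$, the map $\psi_g$ is bijective. It satisfies $\psi_g(a)={}^{v_g}a\,\psi_g(1)=\psi_g(1)\,{}^{u_g}a$, so $\psi_g(1)$ is a unit. Replacing $v_g$ by $\psi_g(1)^{-1}v_g$, we arrange that $\psi_g(1)=1$. Then $v_g$ and $u_g$ both act on $\Lambda$ as $\psi_g$, and
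\[v_gv_hv_{gh}^{-1}=\omega(g,h)\,u_gu_hu_{gh}^{-1}\]
defines a cocycle $\omega\in Z^2(\Gamma,Z^\times)$. If $[\omega]=0$, then $C\cong\tL$ as graded algebras.

The component of $y_gy_h$ on $\Lambda$ is $\omega(g,h)\psi_g\psi_h$, and it differs from $\psi_g\psi_h$ by a map factoring through $Y'$. So multiplication by $\omega(g,h)-1$ on $\Lambda$ factors through a projective bimodule. Tensoring with $\lambda^j$, we see that the scalar $\omega(g,h)_j-1$ factors through a free $\OO R$-module, and so is divisible by $n$. Thus each $\omega_j$ has values in $U$, and $\omega$ has values in $1+\Rad(Z)$. Write $[\omega_j]$ for the class in $H^2(P,U)$ of the restriction of $\omega_j$.

\begin{lem}\label{lem:det}
We have $[\omega_j]\in\langle\gamma\rangle$ and $[\omega_{j+d}]=[\omega_j]$ for all $j$. If the classes $[\omega_j]$ are all equal, then $C\cong\tL$ as graded algebras.
\end{lem}

\begin{proof}
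For $x,x'\in P$ we have $y_xy_{x'}=\omega(x,x')y_{xx'}$. Consider $W=\lambda^j\otimes_\Lambda Y$, which as a right $\OO R$-module is $\OO\oplus(\OO R)^s$ for some $s$. The $y_x$ induce semilinear bijections of $W$. These compose up to the scalars $\omega_j(x,x')$, and their components $\OO\to\OO$ are the identity. Let $\delta'_x$ and $\delta''_x$ be the determinants of their matrices on
\[W/W\mathfrak a=\OO^{s+1}\qquad\text{and}\qquad W/W^R=(\OO R/\OO\hR)^s.\]
The summand $\OO$ is mapped into $W^R=\OO\oplus(\OO\hR)^s$. So the first matrix is block triangular modulo $n$, and $\delta'_x\equiv\aug(\delta''_x)$ modulo $n$. Now $\OO R$ is the fibre product of $\OO$ and $\OO R/\OO\hR$ over $\OO/n$, so $(\delta'_x,\delta''_x)$ is a unit $\delta_x$ of $\OO R$. Its coboundary is $\partial\delta=(\omega_j^{s+1},\omega_j^s)=\omega_j^s\,\iota(\omega_j)$, and Lemma \ref{lem:log} gives $[\omega_j]\in\langle\gamma\rangle$.

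Let $\Gamma_0$ be the normal subgroup of $\Gamma$ inducing the trivial rotation. It contains $P$, and $\omega_j$ defines a class $\theta_j\in H^2(\Gamma_0,U)\cong\Hom(\Gamma_0,K/\OO)$. The family $(\omega_j)$ is a cocycle of $\Gamma$ with values in the permutation module $U^{\ZZ/e}$, so $\theta_{j+d}$ is $\Gamma$-conjugate to $\theta_j$. The homomorphism $\gamma=\frac1n\log\tau$ extends to $\Gamma$, by taking the $p$-part of the action of $J$ on $R$. A homomorphism $\Gamma_0\to K/\OO$ is determined by its restriction to $P$, so $\theta_j$ also extends to $\Gamma$. It is therefore fixed by conjugation, and $[\omega_{j+d}]=[\omega_j]$.

By \eqref{eq:z} and the equality $\iota_*\gamma=0$, the class $\xi=[\omega^{(j)}]\in H^2(P,(\OO R)^\times)$ is independent of $j$. As a left $\Lambda$-module, $Y\cong\bigoplus_jV_j^{m_j}$. Here $m=\sum m_j$ is congruent to $e$ modulo $n$, because $Y'$ is free over $\OO[R\times R]$. Taking determinants of the $y_x$ over $\OO R$, now acting on the left, gives $m\xi=0$. As $m$ is prime to $p$, we get $\xi=0$. Applying the norm for the $p'$-group $E$ shows that $[\omega^{(0)}]$ vanishes already in $H^2(P,((\OO R)^E)^\times)$.

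If all the $[\omega_j]$ are equal, then \eqref{eq:Z} shows that $[\omega]$ restricts to zero on $P$. The group $1+\Rad(Z)$ is a direct factor of the $\Gamma$-module $Z^\times$ and is uniquely divisible by $|\Gamma:P|$. Hence $[\omega]=0$.
\end{proof}

To follow these classes through a derived equivalence, we describe them without reference to $Y$. Call a perfect complex $W$ of $\Lambda$-modules \emph{thin} if $K\otimes W$ has one-dimensional homology in one even and one odd degree, and no other homology. An automorphism $f$ of $W$ in $D(\Lambda)$ acts on these two lines by units $f_{\rm ev},f_{\rm odd}$ of $\OO$. Their difference is an alternating sum of traces of endomorphisms of free $\OO R$-modules, so it is divisible by $n$. We obtain a homomorphism
\[\rho:\Aut(W)\to U,\qquad f\mapsto f_{\rm odd}/f_{\rm ev}.\]
Suppose there are isomorphisms $f_x:C_x\otimes_\Lambda W\to W$ for $x\in P$. Identifying $C_x\otimes_\Lambda C_{x'}$ with $C_{xx'}$, write $f_x\circ(1\otimes f_{x'})=\beta(x,x')\circ f_{xx'}$. Transport of structure along $f_x$ does not change $\rho$. So $\rho\circ\beta$ is a cocycle, and its class
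\[o_C(W)\in H^2(P,U)\]
is independent of the $f_x$. It does not depend on the identification of $C_1$ with $\Lambda$, and $o_C(W[1])=-o_C(W)$.

\begin{lem}\label{lem:a}
Let $C$ be a star form of $A$, with any identification $C_1=\Lambda$. There is a sequence $(a_j)_{j\in\ZZ}$ in $\ZZ/q$, unique up to an additive constant, such that
\[o_C(W_{j,l})=(a_l-a_j)\gamma\qquad(j<l<j+e).\]
It satisfies $a_{j+d}=a_j+d$. If $a_j-j$ is constant, then $C\cong\tL$ as graded algebras.
\end{lem}

\begin{proof}
Changing the identification only rotates the indices of the $W_{j,l}$, so we use the one from Lemma \ref{lem:Y}. Define $f_x(v_x\otimes v)$ to be ${}^xv$ for $v\in V_j$ and ${}^xv\,\mu_x^{l-j}$ for $v\in V_l$. This is an isomorphism of complexes because ${}^xt=\mu_xt$. The resulting $\beta$ acts on the even homology by $\omega_j^{-1}$, and on the odd homology by $\omega_l^{-1}\aug(\partial\mu)^{l-j}$. Thus
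\[o_C(W_{j,l})=[\omega_j]-[\omega_l]+(l-j)\gamma.\]
By Lemma \ref{lem:det}, the sequence defined by $[\omega_j]=(j-a_j)\gamma$ has the stated properties. Uniqueness holds because $\gamma$ has order $q$.
\end{proof}

\begin{prop}\label{prop:mutate}
If $A$ has a star form, then $A$ is graded derived equivalent to $\tL$.
\end{prop}

\begin{proof}
Let $C$ be a star form, with sequence $a$. If $d=1$, then $a_j-j$ is constant and we are done. Suppose $d\geq2$, and take $I$, $s_i$ and $\sigma$ as in Lemma \ref{lem:twist}. The homogeneous units of $C$ induce rotations by multiples of $d$, so the tilting complex $\sigma(\Lambda)$ is invariant. Proposition \ref{prop:marcus} gives another star form $C'$, with $C'_1=\End(\sigma(\Lambda))^\op$ identified with $\Lambda$ through $\sigma$, and a graded derived equivalence $X$ between $C$ and $C'$. We claim that the sequence $a'$ of $C'$ is $a\circ s_i$, up to a constant.

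The functors $X\otimes_\Lambda-$ and $\sigma$ agree on finitely generated projective modules and the maps between them. So they take isomorphic values on the $W_{j,l}$, and on the summands $K\otimes\lambda^j$ of $K\otimes\Lambda$. By Part 2 of Lemma \ref{lem:twist}, the functor $X\otimes_\Lambda-$ preserves thinness and $\rho$. The $\Delta(C,C')$-structure on $X$ gives isomorphisms $C_x\otimes_\Lambda X\cong X\otimes_\Lambda C'_x$ compatible with multiplication, so this functor also preserves $\beta$. Hence $o_{C'}(W_{j,l})=o_C(\sigma(W_{j,l}))$, and Part 1 of Lemma \ref{lem:twist} yields
\[a'_{j+1}-a'_j=a_j-a_{j+1}\quad(j\in I),\qquad a'_l-a'_j=a_{s_i(l)}-a_{s_i(j)}\quad(j,l\notin I,\ j<l<j+e).\]
The function $a'-a\circ s_i$ has period $e$. It is constant outside $I$ by the second equation, and then everywhere by the first. This proves the claim.

The $s_i$ generate the affine symmetric group, which consists of the permutations $w$ of $\ZZ$ with $w(j+d)=w(j)+d$ and $\sum_{j=1}^d(w(j)-j)=0$. So for each such $w$ there is a star form with sequence $a\circ w$. Since $d$ is invertible modulo $q$, we may put $\kappa=d^{-1}\sum_{j=1}^d(a_j-j)$ and choose integers $c_j$, of period $d$ in $j$, with $dc_j\equiv\kappa+j-a_j$ modulo $q$. Then $c_1+\dots+c_d$ is divisible by $q$, and by adjusting $c_1$ we make it zero. The permutation $w(j)=j+dc_j$ lies in the affine symmetric group, and $a_{w(j)}=a_j+dc_j=j+\kappa$. By Lemma \ref{lem:a}, the corresponding star form is $\tL$.
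\end{proof}

\begin{teo}\label{teo:finite}
Let $F\trianglelefteq H$ be finite groups and $b$ an $H$-stable block of $\OO F$ with $H$-defect group $\bar D$. Suppose that $R=\bar D\cap F$ is cyclic, and let $E\leq\Aut(R)$ be the inertial quotient of $b$. There are a finite group $J$ with Sylow subgroup $\bar D$, a surjection $J\to H/F$ with kernel $R\rtimes E$ extending the natural map on $\bar D$, and a cocycle $\alpha$, such that $\OO Hb$ and $\OO_\alpha J$ are $H/F$-graded derived equivalent. If $E=1$, they are graded Morita equivalent.
\end{teo}

\begin{proof}
If $E=1$, then $b$ is nilpotent and Theorem \ref{teo:KP} applies. Suppose $E\neq1$, so that $p$ is odd, and let $R_1\leq R$ have order $p$. Since $\Br_{\bar D}(b)\neq0$, there is a $b$-Brauer pair $(R_1,f)$ with $f$ a $\bar D$-stable block of $\OO C_F(R_1)$ and $\Br_{\bar D}(f)\neq0$. Put $H'=N_H(R_1,f)$ and $F'=F\cap H'$. The $b$-Brauer pairs of order $p$ are $F$-conjugate, so $H'/F'\cong H/F$. For a $p$-subgroup $Q$ of $H'$ properly containing $\bar D$ we have $\Br_Q(f)=\Br_Q(f)\Br_Q(b)=0$, so $\bar D$ is an $H'$-defect group of $f$.

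By the theory of cyclic blocks (\cite{Ro}, \cite[Chapter 11]{Lin}), $f$ is nilpotent with defect group $R$, the group $F'/C_F(R_1)$ is isomorphic to $E$, and $b\OO Ff$ induces a stable equivalence of Morita type between $\OO Fb$ and the block $\OO F'f$. This bimodule is a $\Delta(\OO Hb,\OO H'f)$-module under multiplication in $\OO H$.

Apply Theorem \ref{teo:KP} to $C_F(R_1)\trianglelefteq H'$ and $f$, and coarsen the grading to $H/F$. We obtain a graded Morita equivalence between $\OO H'f$ and an algebra $\OO_\alpha J$, where $J$ has Sylow subgroup $\bar D$ and the kernel of $J\to H/F$ is a semidirect product $R\rtimes E$. As $E$ is cyclic, the identity component of $\OO_\alpha J$ is the untwisted group algebra of this kernel. It is Morita equivalent to a block, hence indecomposable, so $E$ acts faithfully on $R$. We are thus in the situation above with $A=\OO Hb$, and by Proposition \ref{prop:mutate} it remains to find one star form.

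The group $H$ acts on the Brauer tree of $b$, fixing the exceptional vertex if its multiplicity exceeds $1$. If the multiplicity is $1$, no element of $H$ reverses an edge. Indeed, otherwise some $\chi+{}^h\chi$ would be the character of a projective module, and $\chi$ would have defect zero since $p$ is odd. So $H$ fixes a vertex in this case too, and we declare that vertex exceptional. For each edge $S$, let $S_0,\dots,S_r=S$ be the path to it from the exceptional vertex. Form the complex $P_{S_0}\to\dots\to P_{S_r}$ of projective covers, starting in degree $0$, with non-zero differentials. These differentials are unique up to scalars, so the sum $\bar T$ of these complexes is invariant. By \cite[Theorem 4.2]{Ri1}, it is a tilting complex for $kF\bar b$ with endomorphism algebra $k[R\rtimes E]$. By \cite[\S3]{Ri2}, it lifts to a tilting complex $T$ for $\OO Fb$, unique up to isomorphism, whose endomorphism algebra lifts that of $\bar T$. Uniqueness makes $T$ invariant, and Proposition \ref{prop:marcus} provides a star form.
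\end{proof}

\section{Defect groups whose finite normal subgroups are cyclic}

\begin{defi}
Let $D$ be a pro-$p$ group. A \emph{model} on $D$ is a profinite group $L$ with Sylow subgroup $D$ and a normal subgroup $R\rtimes E$ such that $L/(R\rtimes E)$ is reduced, where $R$ is a finite cyclic $p$-group and $E$ is a $p'$-subgroup of $\Aut(R)$.
\end{defi}

Both $R$ and $E$ may be trivial. Note that $R\rtimes E$ is the largest finite normal subgroup of $L$, and that every open normal subgroup meeting it trivially is reduced.

\begin{teo}\label{teo:main}
Let $B$ be a block of $\OO\db{G}$, for a profinite group $G$, and suppose that every finite normal subgroup of its defect group $D$ is cyclic. There are a model $L$ on $D$, with largest finite normal subgroup $R\rtimes E$, and a cocycle $\alpha$, with the following properties.
\begin{enumerate}
\item $B$ is a matrix algebra over a completed crossed product of $B_0$ with $L/(R\rtimes E)$, where $B_0$ is a block of a finite group with cyclic defect group $R$ and inertial quotient $E$.
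\item $B$ is derived equivalent to $\OO_\alpha\db{L}$.
\item If $E=1$, then $B$ is Morita equivalent to $\OO_\alpha\db{L}$. This holds whenever $D$ has no non-trivial finite normal subgroup, and whenever $p=2$.
\end{enumerate}
Conversely, for every model $L$ on $D$ and every $\alpha$, the algebra $\OO_\alpha\db{L}$ is a block of a profinite group with defect group $D$. All these statements also hold over $k$.
\end{teo}

\begin{proof}
The finite normal subgroups of $D$ form a chain, since the product of two of them is a cyclic $p$-group. The chain is finite, since a residually finite group contains no Pr\"ufer group. So we may assume that $G$, $N$, $F$, $H$, $b$ and $\bar D$ are as in Theorem \ref{teo:red}. The group $R=\bar D\cap F=D\cap F$ is cyclic.

Choose a $\bar D$-stable block $b_0$ of $\OO F$ occurring in $b$, with $\Br_{\bar D}(b_0)\neq0$. Let $G_0\geq DFN$ be its stabilizer, and put
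\[H_0=G_0/N,\qquad \Pi=G_0/F,\qquad\Gamma=G_0/FN,\]
with $\pi:\Pi\to\Gamma$ the natural map. The idempotent $b$ is the sum of the $|G:G_0|$ orthogonal conjugates of $b_0$, so $B$ is a matrix algebra over $b_0\OO\db{G}b_0=\OO\db{G_0}b_0$. As $F\cap N=1$, we have $G_0=H_0\times_\Gamma\Pi$, and so
\[\OO\db{G_0}b_0=\pi^*(\OO H_0b_0).\]
A finite or pro-$p'$ normal subgroup of $\Pi$ meets the open reduced subgroup $NF/F$ trivially, so it is finite. Its preimage in $G_0$ has finite normal closure in $G$, and is therefore $F$. Thus $\Pi$ is reduced.

Apply Theorem \ref{teo:finite} to $F\trianglelefteq H_0$ and $b_0$ to obtain $J$ and $\alpha$, and define
\[L=J\times_\Gamma\Pi,\qquad\text{so that}\qquad\pi^*(\OO_\alpha J)=\OO_\alpha\db{L}.\]
The kernel of $L\to\Pi$ is $R\rtimes E$. The map $x\mapsto(xN,xF)$ embeds $D$ in $L$. Its image maps onto the Sylow subgroup $\bar D$ of $J$, and contains the Sylow subgroup $D\cap N$ of $\ker(L\to J)\cong N$. So $D$ is a Sylow subgroup of $L$, and $L$ is a model on $D$. Part 1 holds with $B_0=\OO Fb_0$, and Parts 2 and 3 follow from Lemma \ref{lem:pullback}. If $R=1$ or $p=2$, then $\Aut(R)$ is a $p$-group and so $E=1$.

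For the converse we may suppose that $\alpha$ has values in a finite subgroup $Z$ of $k^\times$. Let $\widehat L$ be the corresponding central extension of $L$ by $Z$, so that $\OO_\alpha\db{L}=\OO\db{\widehat L}\varepsilon$ for a primitive idempotent $\varepsilon$ of $\OO Z$. The group $\widehat L$ has a reduced open normal subgroup, and its largest finite normal subgroup is the preimage $\widehat F$ of $R\rtimes E$. Since $\OO\widehat F\varepsilon\cong\OO[R\rtimes E]$ is indecomposable, $\varepsilon$ is a block idempotent by Proposition \ref{prop:idem}. In every sufficiently large finite quotient, the coefficient of $1$ in $\varepsilon$ is the unit $|Z|^{-1}$. So $\bar\varepsilon$ is not a trace from an open subgroup of index divisible by $p$, and the defect groups are the Sylow subgroups of $\widehat L$, which are isomorphic to $D$.

The graded equivalences used are complexes of $\OO$-free modules. Reducing them modulo $p$ gives the statements over $k$.
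\end{proof}

\begin{rem}
One cannot replace ``derived'' by ``Morita'' in Part 2. For $p\geq5$ the Brauer tree of the principal block of the symmetric group $S_p$ is not a star, whereas the models on $C_p$ are the groups $C_p\rtimes E$.

Nor can the hypothesis on $D$ be dropped, even if one allows $L$ to be any group with Sylow subgroup $D$, with $O_{p'}(L)=1$ and with all finite normal subgroups soluble. For $D$ dihedral of order $8$ the only such groups are $D$ and $S_4$. Their twisted group algebras have at most two simple modules, while the principal $2$-block of $\mathrm{PSL}_2(7)$ has three. For finite non-cyclic abelian $D$, the corresponding statement is a form of Brou\'e's conjecture, which we do not address. We also do not determine when two pairs $(L,\alpha)$ give equivalent algebras.
\end{rem}

\section{Blocks with nilpotent defect group}

We finish by determining the models when $D$ is nilpotent, and by recovering the known classifications.

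\begin{lem}\label{lem:nilp}
If a Sylow subgroup $Q$ of a reduced group $N$ is torsion-free and nilpotent, then $Q$ is normal in $N$.
\end{lem}

\begin{proof}
We use induction on the class of $Q$, the case $Q=1$ being clear. Let $M$ be an open normal subgroup of $N$. By Lemma \ref{lem:cent}, $C_N(Q\cap M)$ is a pro-$p$ group. It is normalized by $Q$, so it lies in $Q$. In a torsion-free nilpotent group, an element commuting with a positive power of $x$ commutes with $x$, and hence $C_N(Q\cap M)=Z(Q)$. The Frattini argument gives $N=MN_N(Q\cap M)$, so $Z(Q)M$ is normal in $N$. Intersecting over all $M$ shows that $Z=Z(Q)$ is normal in $N$.

Put $C=C_N(Z)$. The preimage of $O_{p'}(C/Z)$ in $C$ is the direct product of $Z$ and a pro-$p'$ group. The latter is normal in $N$, hence trivial. The Sylow subgroup $Q/Z$ of $C/Z$ is torsion-free, so $C/Z$ is reduced. By induction $Q$ is normal in $C$, and so in $N$.
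\end{proof}

\begin{cor}\label{cor:nilp}
Let $B$ be a block of $\OO\db{G}$ whose defect group $D$ is nilpotent with cyclic torsion subgroup. Then $B$ is derived equivalent to $\OO_\alpha\db{D\rtimes E'}$, for some pro-$p'$ group $E'$ acting faithfully on $D$ and some $\alpha$. If $D$ is torsion-free or $p=2$, the two algebras are Morita equivalent.
\end{cor}

\begin{proof}
Let $L$ be the model of Theorem \ref{teo:main}. Choose a reduced open normal subgroup $N$ of $L$ with $Q=D\cap N$ torsion-free. By Lemma \ref{lem:nilp}, $Q$ is normal in $L$. Let $X\trianglelefteq L$ consist of the elements acting trivially on all upper central factors of $Q$. These factors are torsion-free, and $D$ acts on them unipotently through the finite group $D/Q$, so $D\leq X$. A $p'$-element of $X$ centralizes $Q$ by coprime action, so it lies in $R\rtimes E$ by Lemma \ref{lem:cent}. The image of $X$ in $L/(R\rtimes E)$ is therefore a normal Sylow subgroup, and $DE\trianglelefteq L$.

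As $\Aut(R)$ is abelian, $ER/R$ is central in $DE/R$. So $D$ is normal in $DE$, and hence in $L$. By the Schur--Zassenhaus theorem $L=D\rtimes E'$. The normal pro-$p'$ subgroup $C_{E'}(D)$ lies in $R\rtimes E$, and so is trivial.
\end{proof}

\begin{example}
If $D$ is finite cyclic, then the reduced group $L/(R\rtimes E)$ has a finite Sylow subgroup and so is trivial. Part 1 of Theorem \ref{teo:main} then says that $k\otimes B$ is a finite dimensional Brauer tree algebra. If $D=\ZZ_p^n$, then $E'$ embeds in $\mathrm{GL}_n(p)$, and Corollary \ref{cor:nilp} is the classification of \cite{EM}. For $n=1$ the group $E'$ is cyclic and $\alpha$ is trivial, and $k\db{\ZZ_p\rtimes E'}$ is the completed path algebra of an oriented cycle. This is the star of \cite{FM2}.

Finally let $p=2$ and let $D=\ZZ_2\rtimes C_2$ be infinite dihedral, so that $L$ is reduced. Choose an open normal subgroup $N$ with $Q=D\cap N\cong\ZZ_2$. Then $Q\trianglelefteq L$ by Lemma \ref{lem:nilp}. Since $\Aut(Q)$ is pro-$2$, every $2'$-element of $L$ centralizes $Q$, and is trivial by Lemma \ref{lem:cent}. So $L=D$, and $B$ is Morita equivalent to $\OO\db{D}$, as in \cite{EFM}.
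\end{example}

\end{document}
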